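# $p$-adic boundary values by partial fractions

Claude

*Autonomous unpublished manuscript*

This paper gives a short proof of the theorem of Schneider and Teitelbaum on the top degree differential forms on Drinfeld's symmetric space. Let $K$ be a finite extension of $\mathbb Q_p$, let $G=GL_{d+1}(K)$, and let $\mathcal X$ be the complement of the $K$-rational hyperplanes in $\mathbb P^d$. Counting polar hyperplanes defines a $G$-invariant filtration of $\Omega^d(\mathcal X)$. The main theorem of [ST] (Thm. 8.6) asserts that, for each $0\le j\le d$, an explicit boundary value map is a $G$-equivariant topological isomorphism

$$I^{[j]}:[\Omega^d(\mathcal X)^j/\Omega^d(\mathcal X)^{j+1}]'\ \xrightarrow{\ \cong\ }\ C^{\rm an}(G,P_{\underline j};\operatorname{Hom}_K(M_{\underline j},\mathrm{St}_{d+1-j}))^{\mathfrak d_{\underline j}=0}.$$

The target is the space of solutions of a system of differential equations inside a locally analytic induced representation. We prove this statement in full, for the same map, without using any result of [ST].

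We first recall the earlier proofs. The case $d=1$ goes back to Morita [Mor]. The proof in [ST] uses the residue theory of [ST1] on the Bruhat–Tits building, the structure of the annihilator in $U(\mathfrak g)$ of a logarithmic form, and a local duality on the Iwahori subgroup with exact norm computations. It also uses a convergent partial fraction expansion of rigid forms, which identifies the first filtration step with the exact forms. The only other approach known to us is that of Orlik [Orl], extended to positive characteristic by Linden [Lin]. It treats all homogeneous vector bundles, by means of rigid analytic local cohomology and the spectral sequence of an acyclic complex on the adic boundary of $\mathcal X$.

Our proof needs none of these tools. It rests on two observations. Put $r=d+1-j$.

The first observation produces the Steinberg representation. We let a linear form on the $j$-th subquotient act on the derivatives of the fractions $\det(\ell)/\ell_1\cdots\ell_r$, where $\ell$ runs over *all* $r$-tuples of nonzero linear forms in an $r$-dimensional space, including the dependent ones. The result is a locally analytic function on a compact manifold. Differentiation with respect to $\ell$ cancels a pole, so this function is locally constant. Compactness then gives at once the finiteness properties which are needed. This replaces section 7 of [ST].

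The second observation produces preimages. The differential equations say precisely that the Taylor coefficients of a solution define a linear form on a space of Laurent monomials. We apply this linear form to the Laurent expansions of rigid forms on a torus in $\mathcal X$. We are free to choose the radii of the torus after the solution has been given. A crude Cauchy estimate therefore takes the place of the local duality in section 5 of [ST].

Several ingredients are not new. The plan of localizing a solution and building its preimage from Laurent coefficients is that of [ST] §8, as is the final use of an open mapping theorem. Lemma 1.2 is the identity $(**)$ of [ST] §3, a straightening relation of Orlik–Solomon type [OS], for which we give a direct proof. The antisymmetrization of functions on flags is due to Borel and Serre [BS]. Functions on tuples of hyperplanes were used to describe the cohomology of $\mathcal X$ in [SS] and [IS]. Lemma 1.1 is a variant of results of Brion and Vergne [BV], and our Laurent coefficients are analytic versions of iterated residues (compare [Sze]). The description of the first filtration step as the space of exact forms is a separate theorem of [ST], which we neither use nor reprove.

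Section 1 introduces the inducing data and contains the partial fraction identities. In section 2 we construct the boundary value map and show that it is injective. In section 3 we compute the boundary values of the linear forms given by Laurent coefficients. The theorem is proved in section 4.

## 0. Notations and conventions

We write $o$ for the ring of integers of $K$ and $\pi$ for a uniformizer, and we fix $d\ge1$. Let $V$ be the space of $K$-linear forms in the homogeneous coordinates $\Xi_0,\dots,\Xi_d$. The group $G$ acts on $V$ by $g\Xi_k=\sum_i g_{ik}\Xi_i$, and $\|v\|$ denotes the largest absolute value of a coefficient of $v\in V$. Put

$$\xi:=d\log(\Xi_0/\Xi_d)\wedge\dots\wedge d\log(\Xi_{d-1}/\Xi_d),\qquad \Theta:=\Xi_0\cdots\Xi_d\cdot\xi .$$

Then $g_*\Theta=\det(g)\Theta$. Every element of $\Omega:=\Omega^d(\mathcal X)$ has the form $F\Theta$ with $F$ homogeneous of degree $-d-1$.

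Let $\mathcal X_n$ be the set of points whose unimodular representatives $q$ satisfy $|v(q)|\ge|\pi|^n\|v\|$ for all $v\in V$. The Fréchet topology of $\Omega$ is defined by the norms $\|F\Theta\|_n:=\sup|F(q)|$, the supremum being taken over these $q$.

Let $\mathcal A^j$ be the span of the rational $d$-forms whose polar set is a union of at most $d+1-j$ rational hyperplanes. Its closure in $\Omega$ is the filtration step $\mathcal F^j=\Omega^d(\mathcal X)^j$. All duals carry the strong topology.

We use the following general facts.

**(A)** A space of compact type is a locally convex inductive limit of a sequence of Banach spaces with injective compact transition maps. Closed subspaces and finite products of such spaces are of compact type, and so is the dual of a nuclear Fréchet space ([ST2] §1). Closed subspaces and Hausdorff quotients of nuclear Fréchet spaces are nuclear Fréchet spaces, and so is the projective limit of a sequence of Banach spaces with compact transition maps ([NFA] §§8, 19). A continuous linear bijection between spaces of compact type is a topological isomorphism ([NFA] §8, [Eme] §1.1).

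**(B)** The $\mathcal X_n$ are affinoids which cover $\mathcal X$ admissibly. The algebra $\mathcal O(\mathcal X_n)$ is a quotient of a Tate algebra whose variables map to functions $\pi^nv/v'$ with $\|v\|=\|v'\|=1$ ([SS] §1, Prop. 4 and its proof). Hence the rational forms with poles along rational hyperplanes are dense in $\Omega$. The generators of $\mathcal O(\mathcal X_{n+1})$ are bounded by $|\pi|$ on $\mathcal X_n$. So the restriction maps are compact, and $\Omega$ is a nuclear Fréchet space.

**(C)** Let $E$ be a vector space of countable dimension with its finest locally convex topology. An $E$-valued map is locally analytic if and only if it is, locally, an analytic map into a finite dimensional subspace. For a compact manifold $Y$ the space $C^{\rm an}(Y,E)$ is of compact type ([Fea] 2.3.2, [Eme] Prop. 2.1.28). For a disjoint open covering of a manifold, $C^{\rm an}$ is the product of the corresponding spaces ([Fea] 2.2.4). Point evaluations and invariant differential operators are continuous.

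From now on we fix $0\le j\le d$ and put $r:=d+1-j$. We rename the coordinates as

$$(x_1,\dots,x_j,y_1,\dots,y_r):=(\Xi_0,\dots,\Xi_d),$$

and we write $\partial_k:=\partial/\partial y_k$ and $W:=\langle y_1,\dots,y_r\rangle$. The following subgroups of $G$ will occur.

- $P=P_{\underline j}$ is the stabilizer of $W$.
- $U$ consists of the $u$ with $ux_i=x_i$ and $uy_k\in y_k+\langle y_{k+1},\dots,y_r\rangle$.
- $Z$ consists of the $z$ with $zx_i=x_i$ and $zy_k=y_k+\sum_i z_{ik}x_i$.
- $R:=ZU$. This is a group, since $U$ normalizes $Z$.

The set $ZP/P$ is open in the compact space $G/P$ and is stable under $R$. The Lie algebra $\mathfrak n^+$ of $Z$ is abelian. It has the basis $L_{ik}$ corresponding to the coordinates $z_{ik}$, and $L_{ik}(F\Theta)=(x_i\partial_kF)\Theta$. We use multi-index notation, with $\mathbf 1=(1,\dots,1)$.

## 1. Simple fractions and the Steinberg representation

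In this section we describe the inducing data inside the commutative ring of operators $K[x,\partial]$. We then relate the Steinberg representation to fractions with simple poles.

Let $N\subseteq K[x,\partial]$ be the span of the monomials $x^a\partial^b$ with $|b|=|a|+j$. Let $M\subseteq N$ be the span of those with $a=0$. An element $\gamma\in P$ with restriction $h:=\gamma|W$ acts on $M$ by

$$\gamma D:=\det(\gamma|V/W)\cdot hDh^{-1}.$$

We write $\mathfrak z\mapsto\bar{\mathfrak z}$ for the ring homomorphism $U(\mathfrak n^+)\to K[x,\partial]$ which sends $L_{ik}$ to $x_i\partial_k$. The map

$$U(\mathfrak n^+)\otimes_KM\longrightarrow N,\qquad \mathfrak z\otimes D\longmapsto\bar{\mathfrak z}D$$

is visibly surjective. We denote its kernel by $\mathfrak d$.

For $\ell=(\ell_1,\dots,\ell_r)\in(W\setminus0)^r$ and $Q\in N$ we put

$$\omega(\ell):=\frac{\det(\ell)}{\ell_1\cdots\ell_r},\qquad \kappa(Q,\ell):=(Q\,\omega(\ell))\,\Theta\in\mathcal A^j .$$

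The determinant is taken with respect to the basis $y=(y_1,\dots,y_r)$. The fraction $\omega(\ell)$ depends only on the image of $\ell$ in the compact space $\mathbb P(W)^r$ of $r$-tuples of lines, and it vanishes unless $\ell$ is a basis. We have

$$\kappa(x^a\partial^b,y)=(-1)^{|b|}\,b!\;x^ay^{-b-\mathbf 1}\,\Theta . \tag{1}$$

Since $\gamma_*\omega(\ell)=\det(h)^{-1}\omega(\gamma\ell)$ and $\gamma_*\Theta=\det(\gamma)\Theta$, we also have

$$\gamma_*\kappa(D,\ell)=\kappa(\gamma D,\gamma\ell)\qquad\text{for }\gamma\in P,\ D\in M . \tag{2}$$

**Remark:**

These objects are the ones in [ST]. There the left ideals $\mathfrak b_{\underline j}\supseteq\mathfrak b_{\underline j}^>$ of $U(\mathfrak g)$ contain the annihilator of $\xi$. By their definition, $\mathfrak b_{\underline j}\xi$ is spanned by the monomial forms $x^ay^c\Theta$ with $a\ge0$, and $\mathfrak b_{\underline j}^>\xi$ by those for which, in addition, some $c_k\ge0$. By (1), the map $Q\mapsto\kappa(Q,y)$ identifies the $U(\mathfrak n^+)$-module $N$ with $\mathfrak b_{\underline j}/\mathfrak b_{\underline j}^>$.

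The subspace $M_{\underline j}$ is spanned by elements $L_\mu$ which are scalar multiples of products $L_{1k_1}\cdots L_{jk_j}$. Such an element acts as $x_1\cdots x_jD$ with $D\in M$, so that

$$L_\mu(u_*\xi)=\kappa(D,uy)\qquad\text{for }u\in U .$$

Hence $M_{\underline j}=M$. The action of $P$ in [ST] is the adjoint action on $GL(W)$ and the determinant on the kernel of $P\to GL(W)$, and this is the action above. Finally, $\mathfrak d$ is the submodule $\mathfrak d_{\underline j}$ of the generalized Verma module $U(\mathfrak g)\otimes_{U(\mathfrak p_{\underline j})}M=U(\mathfrak n^+)\otimes_KM$.

**Lemma 1:**

*The forms $g_*\kappa(Q,y)$, for $g\in G$ and $Q\in N$, span $\mathcal A^j$ modulo $\mathcal A^{j+1}$.*

Proof: Consider a form $F\Theta/v_1^{e_1}\cdots v_r^{e_r}$ with $F$ a polynomial and $v_k\in V\setminus0$. Suppose first that the $v_k$ are dependent, say $v_1=\sum_{k>1}c_kv_k$. Multiply the form by $1=(\sum_{k>1}c_kv_k/v_1)^m$ with $m=\sum e_k$, and expand. In each term one of $v_2,\dots,v_r$ disappears from the denominator. So the form lies in $\mathcal A^{j+1}$.

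If the $v_k$ are independent, we apply an element of $G$ and assume that $v_k=y_k$. The form is then a linear combination of monomials $x^ay^c\Theta$ with $a\ge0$. Those with some $c_k\ge0$ lie in $\mathcal A^{j+1}$, and the others are given by (1). □

The first step of this proof also removes a pole from any form with more than $d+1$ polar hyperplanes. Together with (B) this shows that $\mathcal F^0=\Omega$.

The Steinberg representation $\mathrm{St}=\mathrm{St}_r$ of $GL(W)$ is the space of locally constant functions on the complete flags in $W$, modulo the span of those functions which are independent of one of the proper nonzero members of the flag. It carries the finest locally convex topology, and $P$ acts on it through $GL(W)$.

For a basis $\ell$ let $[\ell]$ be the flag $\langle\ell_1\rangle\subset\langle\ell_1,\ell_2\rangle\subset\cdots$. The map $u\mapsto[uy]$ identifies $U$ with the big cell. Extension by zero identifies the space $C_c^\infty(U)$ of locally constant, compactly supported functions with $\mathrm{St}$ ([BS] §3). As in [ST], this identification is part of the definition of the boundary value map.

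For a function $\phi$ on flags and a basis $\ell$ put

$$\phi\{\ell\}:=\sum_{\sigma\in S_r}\operatorname{sgn}(\sigma)\,\phi([\ell_{\sigma(1)},\dots,\ell_{\sigma(r)}]).$$

If $\phi$ is independent of the $i$-dimensional member of the flag, the terms cancel in pairs. So $\phi\{\ell\}$ is defined for $\phi\in\mathrm{St}$. Among the reorderings of the basis $uy$, only $uy$ itself gives a flag in the big cell. We obtain

$$\phi\{uy\}=\phi(u),\qquad(\gamma^{-1}\phi)\{\ell\}=\phi\{\gamma\ell\}\qquad\text{for }\phi\in\mathrm{St},\ u\in U,\ \gamma\in P. \tag{3}$$

In particular $\phi$ is determined by the numbers $\phi\{\ell\}$.

**Lemma 2:**

*Let $\mathbf k$ be the function on flags which has the value $\omega(uy)$ at $[uy]$ and vanishes outside the big cell. Then $\omega(\ell)=\mathbf k\{\ell\}$ for every basis $\ell$.*

Proof: We use induction on $r$, the case $r=1$ being clear. Primes refer to $W':=\langle y_2,\dots,y_r\rangle$. After rescaling, we may assume that the coefficient $c_i$ of $y_1$ in $\ell_i$ is $0$ or $1$. If $c_i=1$, then $\ell^{(i)}:=(\ell_k-c_k\ell_i)_{k\ne i}$ is a basis of $W'$, and $\det(\ell)=(-1)^{i-1}\det{}'(\ell^{(i)})$.

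As a function of $y_1$, the fraction $\omega(\ell)$ has simple poles and vanishes at infinity. Its partial fraction expansion in this one variable is

$$\omega(\ell)=\sum_{c_i=1}(-1)^{i-1}\,\ell_i^{-1}\,\omega'(\ell^{(i)}).$$

Now consider a reordering of $\ell$ which begins with $\ell_i$. Its flag equals $[uy]$ if and only if $c_i=1$, $uy_1=\ell_i$, and the corresponding reordering of $\ell^{(i)}$ has the flag $[uy_2,\dots,uy_r]$. In that case $\omega(uy)=\ell_i^{-1}\omega'(uy_2,\dots,uy_r)$. Therefore

$$\mathbf k\{\ell\}=\sum_{c_i=1}(-1)^{i-1}\,\ell_i^{-1}\,\mathbf k'\{\ell^{(i)}\},$$

and the induction hypothesis applies. □

**Lemma 3:**

*Let $\psi$ be a linear form on the span of the $\omega(\ell)$ such that $\ell\mapsto\psi(\omega(\ell))$ is locally constant on $\mathbb P(W)^r$. Then $\phi(u):=\psi(\omega(uy))$ belongs to $\mathrm{St}$, and $\phi\{\ell\}=\psi(\omega(\ell))$ for every basis $\ell$.*

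Proof: The subset of $\mathbb P(W)^r$ on which $\psi(\omega(\ell))\neq0$ is compact and consists of bases. On it the continuous function $|\det(\ell)|/\prod_k\|\ell_k\|$ is bounded away from zero. For $u\in U$ we have $\det(uy)=1$ and $\|uy_k\|\ge1$. So the entries of $u$ are bounded on the support of $\phi$, and $\phi\in C_c^\infty(U)$. The formula follows by applying $\psi$ to Lemma 2. □

## 2. The boundary value map

We now attach to each $\lambda\in(\mathcal F^j/\mathcal F^{j+1})'$ an element of the induced representation. The point of the construction is to keep the dependent tuples $\ell$ in the parameter space.

Put $E:=\operatorname{Hom}_K(M,\mathrm{St})$. The space $\mathcal I:=C^{\rm an}(G,P;E)\subseteq C^{\rm an}(G,E)$ consists of the $f$ with $f(g\gamma)=\gamma^{-1}f(g)$ for $\gamma\in P$. The group $G$ acts on it by left translation. We let $U(\mathfrak n^+)$ act on $C^{\rm an}(G,E)$ by left invariant differential operators. Then $\mathcal I^{\mathfrak d=0}$ is the closed $G$-invariant subspace of those $f$ for which

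$$\sum_i(\mathfrak z_if)(g)(D_i)=0\qquad\text{for all }g\in G\text{ and all }\sum_i\mathfrak z_i\otimes D_i\in\mathfrak d .$$

**Proposition 1:**

*Let $\lambda\in(\mathcal F^j/\mathcal F^{j+1})'$ and $D\in M$, and put $\Phi(g,\ell):=\lambda(g_*\kappa(D,\ell))$.*

*i. The function $\Phi$ is locally analytic on $G\times(W\setminus0)^r$. Its derivatives may be computed by differentiating the rational form before applying $\lambda$.*

*ii. Every point of $G$ has a neighbourhood $G'$ for which there is a finite partition of $\mathbb P(W)^r$ into open sets such that $\Phi(g,\cdot)$ is constant on each of them, for all $g\in G'$.*

Proof: i. As a linear form on $\mathcal F^j$, $\lambda$ is bounded for some norm $\|\ \|_n$. Let $v_1,\dots,v_r\in V\setminus0$, and let $e_1,\dots,e_r\ge0$ have the sum $d+1$. On $\mathcal X_n$ we have $|\Xi_i/v_k|\le|\pi|^{-n}\|v_k\|^{-1}$. The geometric series therefore expands

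$$\Theta\Big/\prod_k(v_k+v_k')^{e_k}$$

as a power series in the coefficients of the $v_k'$, which converges for $\|\ \|_n$ when $\|v_k'\|<|\pi|^n\|v_k\|$. The coefficients of this series have poles only along the $v_k$, so they lie in $\mathcal A^j$. We may thus apply $\lambda$ term by term. This proves the assertion, because $g_*\kappa(D,\ell)$ is a linear combination of forms $\Theta/\prod_k(g\ell_k)^{e_k}$ whose coefficients are polynomials in $g$ and $\ell$.

ii. At a basis $\ell$, the tangent space of $(W\setminus0)^r$ is spanned by the deformations which replace one $\ell_i$ by $\ell_i+\tau\ell_k$. For $k=i$ the fraction $\omega(\ell)$ does not change. For $k\ne i$ the determinant does not change, and the derivative of $\omega(\ell)$ at $\tau=0$ is

$$-\frac{\ell_k}{\ell_i}\,\omega(\ell).$$

This has no pole along $\ell_k$. Neither $D$ nor $g$ increases the number of polar hyperplanes, so the derivative of $g_*\kappa(D,\ell)$ lies in $\mathcal A^{j+1}$ and is killed by $\lambda$.

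Thus the partial derivatives of $\Phi$ with respect to $\ell$ vanish whenever $\ell$ is a basis. By continuity they vanish everywhere. Since $K$ has characteristic zero, the local power series of $\Phi$ do not involve $\ell$. The assertion now follows from the compactness of $\mathbb P(W)^r$. □

**Proposition 2:**

*The formula*

$$I(\lambda)(g)(D)(u):=\lambda(g_*\kappa(D,uy))$$

*defines an injective $G$-equivariant linear map $I:(\mathcal F^j/\mathcal F^{j+1})'\to\mathcal I^{\mathfrak d=0}$.*

By the Remark in section 1, the right hand side is $\lambda(g_*(L_\mu(u_*\xi)))$ when $D$ corresponds to $L_\mu$. So $I$ is the map $I^{[j]}$ of [ST].

Proof: By Prop. 1.ii we may apply Lemma 1.3 to the linear form $\psi(F):=\lambda(g_*((DF)\Theta))$. We obtain $I(\lambda)(g)(D)\in\mathrm{St}$ and

$$I(\lambda)(g)(D)\{\ell\}=\lambda(g_*\kappa(D,\ell))\qquad\text{for every basis }\ell. \tag{4}$$

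For $g\in G'$ the element $I(\lambda)(g)(D)$ lies in the space $S$ of those $\phi\in\mathrm{St}$ for which $\phi\{\ell\}$ depends only on the member of the partition containing $\ell$. By (3), the space $S$ is finite dimensional and its dual is spanned by the linear forms $\phi\mapsto\phi\{\ell\}$. So (4) and Prop. 1.i show that $I(\lambda)$ is locally analytic.

For $\gamma\in P$ the formulas (2), (3) and (4) give

$$I(\lambda)(g\gamma)(D)=\gamma^{-1}\big(I(\lambda)(g)(\gamma D)\big).$$

This says that $I(\lambda)\in\mathcal I$. The $G$-equivariance of $I$ is clear.

In (4) we now replace $g$ by $gz$ and differentiate with respect to $z\in Z$ at $z=1$. We get

$$(\mathfrak zI(\lambda))(g)(D)\{\ell\}=\lambda(g_*\kappa(\bar{\mathfrak z}D,\ell))\qquad\text{for }\mathfrak z\in U(\mathfrak n^+). \tag{5}$$

The right hand side depends only on the image of $\mathfrak z\otimes D$ in $N$, and it does so linearly. Hence $I(\lambda)\in\mathcal I^{\mathfrak d=0}$.

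If $I(\lambda)=0$, then (5) shows that $\lambda$ kills $g_*\kappa(Q,y)$ for all $g\in G$ and $Q\in N$. By Lemma 1.1 it kills $\mathcal A^j$, which is dense in $\mathcal F^j$. So $\lambda=0$. □

## 3. Laurent coefficients

In this section we construct continuous linear forms on $\Omega$ from Laurent expansions, and we compute their boundary values.

Order the coordinates as $(t_1,\dots,t_{d+1}):=(y_1,\dots,y_r,x_1,\dots,x_j)$. The letter $s$ always denotes one of the numbers

$$s=|\pi|^{-m-1/(d+1)},\qquad m=0,1,2,\dots$$

The powers $s,s^2,\dots,s^{d+1}$ are pairwise incongruent modulo $|K^\times|$. For $0\ne v=\sum v_it_i\in V$ the maximum

$$|v|_s:=\max_i|v_i|s^i$$

is therefore attained at exactly one index $i$. We call $t_i$ the *leading variable* of $v$. It is characterized by $|v|_s\in s^i|K^\times|$.

On the torus $\{|t_i|=s^i\text{ for all }i\}$ the form $v$ has the constant absolute value $|v|_s$. So the image of this torus in $\mathbb P^d$ is an affinoid contained in $\mathcal X_n$ as soon as $|\pi|^n\le s^{-d}$. On it every $\eta\in\Omega$ has a Laurent expansion

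$$\eta=\sum_c\eta_c\,t^c\,\Theta,\qquad \eta_c\in K,$$

over the $c\in\mathbb Z^{d+1}$ with $\sum c_i=-d-1$. Put $|t^c|_s:=s^{\sum ic_i}$. The numbers $|\eta_c|\,|t^c|_s$ tend to zero, and their maximum $|\eta|_s$ is a continuous seminorm on $\Omega$.

The expansion of $1/v$ is a geometric series in which only the leading variable of $v$ has negative exponents. Hence:

$(*)$ *In the expansion of a rational form with poles along $v_1,\dots,v_m\in V$, only the leading variables of $v_1,\dots,v_m$ occur with negative exponents.*

Let $R_s$ be the set of those $g\in R$ for which $gy_k$ has the leading variable $y_k$, for every $k$. This is the group of isometries of $|\ |_s$ in $R$. It is defined by the conditions that the coefficient of $t_i$ in $gt_k$ has absolute value less than $s^{k-i}$, for $i>k$. As $s$ grows, the $R_s$ form a decreasing basis of compact open neighbourhoods of $1$ in $R$. For $z\in Z$ and $u\in U$ we have $zu\in R_s$ if and only if $z,u\in R_s$.

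We say that a linear form $\Lambda$ on $N$ has *exponential growth* if there is a $C>0$ with $|\Lambda(x^a\partial^b)|\le C^{|a|+1}$ for all monomials in $N$. For such a $\Lambda$ we put

$$\lambda_s(\eta):=\sum_{\substack{a,b\ge0\\ |b|=|a|+j}}\frac{(-1)^{|b|}}{b!}\,\Lambda(x^a\partial^b)\cdot\big(\text{coefficient of }x^ay^{-b-\mathbf 1}\Theta\text{ in }\eta\big).$$

By (1) we have $\lambda_s(\kappa(Q,y))=\Lambda(Q)$, and $\lambda_s$ kills every Laurent monomial in which some $y_k$ has a nonnegative exponent. For $z\in Z$ we write $\bar z:=\sum z_{ik}x_i\partial_k$.

**Proposition 1:**

*Let $\Lambda$ have exponential growth, and let $s$ be sufficiently large.*

*i. $\lambda_s$ is a continuous linear form on $\Omega$ which vanishes on $\mathcal F^{j+1}$.*

*ii. $I(\lambda_s)$ vanishes outside $ZP$.*

*iii. For $z\in Z$, $u\in U$ and $D\in M$ we have*

$$I(\lambda_s)(z)(D)(u)=\begin{cases}\displaystyle\sum_{m\ge0}\frac{\Lambda(\bar z^{\,m}D)}{m!}&\text{if }zu\in R_s,\\[2mm] 0&\text{otherwise.}\end{cases}$$

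Proof: i. Since $|b|=|a|+j$, and since $b!$ has absolute value at least $|p|^{|b|}$, we have

$$\Big|\frac{\Lambda(x^a\partial^b)}{b!}\Big|\le C|p|^{-j}\,(C/|p|)^{|a|}.$$

On the other hand,

$$|x^ay^{-b-\mathbf 1}|_s\ge s^{(r+1)|a|-r(|b|+r)}=s^{|a|-r(d+1)} .$$

For $s\ge C/|p|$ the series $\lambda_s(\eta)$ therefore converges and is bounded by a constant times $|\eta|_s$.

By $(*)$, the linear form $\lambda_s$ kills a rational form unless each of $y_1,\dots,y_r$ is the leading variable of one of its poles. This requires at least $r$ poles. So $\lambda_s$ kills $\mathcal A^{j+1}$, and hence $\mathcal F^{j+1}$.

ii. Suppose that $\lambda_s(g_*\kappa(D,uy))\ne0$. As we have just seen, the basis $guy_1,\dots,guy_r$ of $gW$ then has the leading variables $y_1,\dots,y_r$, in some order. The norms of these vectors are pairwise incongruent modulo $|K^\times|$. It follows that every nonzero vector in $gW$ has its leading variable among the $y_k$. Thus $gW\cap\langle x_1,\dots,x_j\rangle=0$, which means that $g\in ZP$.

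iii. Take $g=z$ in the preceding argument. The form $zuy_k$ involves only the $t_i$ with $i\ge k$. So the order in which the $y_k$ occur as leading variables must be the natural one, that is, $zu\in R_s$. This proves the second case.

Now let $z,u\in R_s$. We have the convergent expansion

$$\omega(uy)=\omega(y)\prod_k\Big(1+\sum_{i>k}u_{ik}\,y_i/y_k\Big)^{-1},$$

where $u_{ik}$ is the coefficient of $y_i$ in $uy_k$. A nonempty product of quotients $y_i/y_k$ with $i>k$ is never equal to $1$. Hence $\omega(uy)-\omega(y)$ is a series of monomials in $y$ which have degree $-r$ and are different from $\omega(y)$. Each of them has a nonnegative exponent. Applying a monomial $x^a\partial^b$ either kills such a term or preserves this property. We conclude that

$$\lambda_s(\kappa(Q,uy))=\lambda_s(\kappa(Q,y))=\Lambda(Q)\qquad\text{for all }Q\in N.$$

Finally, put $\ell:=uy$. The element $z$ acts by the substitution $y_k\mapsto y_k+\sum_iz_{ik}x_i$, so Taylor's formula reads

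$$z_*\kappa(D,\ell)=\sum_{m\ge0}\frac1{m!}\,\kappa(\bar z^{\,m}D,\ell).$$

This series arises by expanding each $1/z\ell_k$ as a geometric series in $(z\ell_k-\ell_k)/\ell_k$. It converges for $|\ |_s$ because $|z\ell_k-\ell_k|_s<|\ell_k|_s$. Applying $\lambda_s$ gives the first case. □

## 4. The image of the boundary value map

We first find preimages locally, and then add up finitely many of them.

For $f\in\mathcal I$ we define a function $f^\flat$ on $R$, with values in the dual $M'$, by $f^\flat(g)(D):=f(g)(D)(1)$. The map $f\mapsto f^\flat$ commutes with left translation by $R$. The transformation rule under $U\subseteq P$ gives

$$f^\flat(zu)(D)=f(z)(uD)(u). \tag{6}$$

So $f^\flat$ determines $f$ on $Z$, and hence on $ZP$.

**Lemma 1:**

*Let $f\in\mathcal I^{\mathfrak d=0}$ and $g\in R$. For every sufficiently large $s$ there is a $\lambda\in(\mathcal F^j/\mathcal F^{j+1})'$ such that $I(\lambda)$ vanishes outside $ZP$, and such that $I(\lambda)^\flat$ equals $f^\flat$ on $gR_s$ and vanishes elsewhere.*

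Proof: By equivariance we may assume that $g=1$. Since $f$ is killed by $\mathfrak d$, there is a linear form $\Lambda$ on $N$ with

$$\Lambda(\bar{\mathfrak z}D)=(\mathfrak zf)(1)(D)(1)\qquad\text{for }\mathfrak z\in U(\mathfrak n^+),\ D\in M.$$

The Taylor series of the analytic function $z\mapsto f(z)(D)(1)$ at $z=1$ is then

$$\sum_\alpha\frac{\Lambda((x\partial)^\alpha D)}{\alpha!}\,z^\alpha=\sum_{m\ge0}\frac{\Lambda(\bar z^{\,m}D)}{m!},$$

where $z^\alpha=\prod z_{ik}^{\alpha_{ik}}$ and $(x\partial)^\alpha=\prod(x_i\partial_k)^{\alpha_{ik}}$. It has a positive radius of convergence, and the integers $\alpha!$ have absolute value at most $1$. Every monomial $x^a\partial^b\in N$ can be written as $(x\partial)^\alpha D$, with $|\alpha|=|a|$ and $D$ one of the finitely many monomials in $M$. Therefore $\Lambda$ has exponential growth.

For $z$ near $1$, all the functions $f(z)(D)$ lie in one finite dimensional subspace of $C_c^\infty(U)$. So they are all constant on one neighbourhood of $1$ in $U$. For large $s$ it follows that

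$$f(z)(D)(u)=\sum_{m\ge0}\frac{\Lambda(\bar z^{\,m}D)}{m!}\qquad\text{for all }zu\in R_s\text{ and }D\in M .$$

By Prop. 3.1 and (6), the restriction of $\lambda_s$ to $\mathcal F^j$ has the required properties. □

**Theorem 2:**

*For every $0\le j\le d$ the boundary value map*

$$I^{[j]}:[\Omega^d(\mathcal X)^j/\Omega^d(\mathcal X)^{j+1}]'\longrightarrow C^{\rm an}(G,P_{\underline j};\operatorname{Hom}_K(M_{\underline j},\mathrm{St}_{d+1-j}))^{\mathfrak d_{\underline j}=0},$$

$$I^{[j]}(\lambda)(g)(L_\mu)(u)=\lambda(g_*(L_\mu(u_*\xi))),$$

*is a $G$-equivariant topological isomorphism.*

Proof: By Prop. 2.2 the map $I=I^{[j]}$ is well defined, equivariant and injective.

To prove that it is surjective, let $f\in\mathcal I^{\mathfrak d=0}$. Choose a finite partition of $G/P$ into compact open sets, each contained in a translate of $ZP/P$. Multiplication by their characteristic functions preserves $\mathcal I^{\mathfrak d=0}$. By linearity and equivariance we may therefore assume that $f$ vanishes outside $Z_0P$ for a compact set $Z_0\subseteq Z$. The values of $f$ on $Z_0$ lie in a finite dimensional subspace of $E$. So (6) shows that $f^\flat$ has compact support.

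Cover this support by finitely many cosets $g_iR_{s_i}$, with $s_i$ so large that Lemma 1 applies to $g_i$. Any two of these cosets are disjoint or nested. After discarding some of them, we may assume that they are disjoint. Let $\lambda$ be the sum of the corresponding linear forms. Then $I(\lambda)^\flat=f^\flat$, and both $I(\lambda)$ and $f$ vanish outside $ZP$. Hence $I(\lambda)=f$.

It remains to compare the topologies. The source of $I$ is of compact type by (A) and (B). For the target, put $G_0:=GL_{d+1}(o)$. We have $G=G_0P$, and on an open coset $G_0\gamma$, with $\gamma\in P$, a function $f\in\mathcal I$ is given by $g\gamma\mapsto\gamma^{-1}f(g)$. By (C), restriction therefore identifies $\mathcal I$ topologically with the closed subspace of $P\cap G_0$-equivariant functions in $C^{\rm an}(G_0,E)$. So $\mathcal I$ and its closed subspace $\mathcal I^{\mathfrak d=0}$ are of compact type.

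The graph of $I$ is defined by the equations $f(g)(D)(u)=\lambda(g_*\kappa(D,uy))$, which are continuous in $(\lambda,f)$. It is thus closed, and hence of compact type. Its two projections are continuous bijections, and by (A) they are topological isomorphisms. So $I$ is a topological isomorphism. □

In [ST] the inducing representation is also written as $V_j'$. Here $V_j$ is the closed subspace of $\mathcal F^j/\mathcal F^{j+1}$ spanned by the $GL(W)$-translates of the forms $\kappa(D,y)$ with $D\in M$. By (2) it is the closed span of all $\kappa(D,\ell)$, and it is stable under $P$. The next result shows that the theorem holds in that form as well.

**Corollary 3:**

*The rule $\lambda|V_j\mapsto I(\lambda)(1)$ defines a $P$-equivariant topological isomorphism $V_j'\to\operatorname{Hom}_K(M,\mathrm{St})$.*

Proof: By the Hahn–Banach theorem every element of $V_j'$ is the restriction of some $\lambda$. By (4) we have $I(\lambda)(1)=0$ if and only if $\lambda|V_j=0$. So the map is well defined and injective, and it is equivariant because $I$ is.

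Extend $\Lambda\in M'$ to $N$ by zero on the monomials with $a\ne0$. By Prop. 3.1 the image of our map contains the tensor product of $\Lambda$ with the characteristic function of $U\cap R_s$, for all large $s$. Since $M'$ is finite dimensional, the bound on $s$ may be chosen independent of $\Lambda$. The $U$-translates of these tensors span $M'\otimes C_c^\infty(U)$, so the map is bijective. Its inverse is continuous because $E$ has the finest locally convex topology, and (A) completes the proof. □

We end with the two extreme cases. For $j=0$ we have $P=G$ and $M=N=K$, and the theorem says that $(\Omega/\mathcal F^1)'$ is the Steinberg representation of $G$ with its finest locally convex topology.

For $j=d$ there is only one variable $y$, so $\mathrm{St}=K$ and $\mathfrak d=0$. The map

$$\lambda\longmapsto\big[g\mapsto\lambda\big(g_*(d(\Xi_0/\Xi_d)\wedge\dots\wedge d(\Xi_{d-1}/\Xi_d))\big)\big]$$

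then identifies $(\mathcal F^d)'$ with the space of all locally analytic functions on $G$ which satisfy $f(g\gamma)=\det(\gamma)\,\gamma_{dd}^{-d-1}f(g)$ for $\gamma\in P$.
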